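# Ackermannian Multiplicities Suffice in Hypersequent Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cut-free hypersequent calculi capture infinitely many extensions of the commutative Full Lambek calculus with contraction ($\mathbf{FL_{ec}}$) or weakening ($\mathbf{FL_{ew}}$), among them the fuzzy logic $\mathbf{MTL}$. Balasubramanian, Greati and Ramanayake recently lowered the upper bound for provability in these logics from hyper-Ackermannian to Ackermannian. They analyse two proof search procedures on modified calculi, and the one for weakening needs a Karp–Miller acceleration.

We give a single short proof for both cases, using the unmodified calculi. We cap the multiplicities of formulas in a maximal unprovable set of bounded sequents. If the set is insensitive to the cap, it certifies unprovability. If it is sensitive to many successive caps, it yields a controlled bad sequence of sequents. The argument also shows that every provable hypersequent has a proof in which all multiplicities obey an Ackermannian bound.

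## 1 Introduction

In a substructural logic, the number of copies of an assumption matters. This is the main obstacle to deciding provability. A cut-free proof mentions only subformulas of its conclusion, but the subformula property does not say how often each may be repeated. We consider extensions of the commutative Full Lambek calculus by contraction ($\mathbf{FL_{ec}}$), where copies can be merged, and by weakening ($\mathbf{FL_{ew}}$), where copies can be added.

The classical way around the obstacle is due to Kripke [11]. One arranges that the sequents along a branch of proof search form a *bad sequence* of vectors in $\mathbb N^d$, which is finite by Dickson's lemma [6]. The vectors grow at a controlled rate, so a *length theorem* [8] bounds the length of the branch. This places $\mathbf{FL_{ec}}$ in the class $\mathbf F_\omega$ of Ackermannian problems [15], for which it is complete by the work of Urquhart [18].

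Ciabattoni, Galatos and Terui [4, 5] obtained cut-free calculi for a large family of axiomatic extensions by using *hypersequents*, that is, finite multisets of sequents. Ramanayake [14] proved decidability for those with contraction. Balasubramanian, Lang and Ramanayake [2] gave hyper-Ackermannian bounds under either contraction or weakening, covering in particular the fuzzy logic $\mathbf{MTL}$ [7]. Galatos et al. [9] extended this analysis to knotted rules. These bounds are so large because the bad sequences consist of finite *sets* of vectors.

Balasubramanian, Greati and Ramanayake [1] then showed that bad sequences of individual sequents are enough, so that all analytic hypersequent extensions of $\mathbf{FL_{ec}}$ and $\mathbf{FL_{ew}}$ lie in $\mathbf F_\omega$. For contraction, they make the rules invertible, absorb contractions into them, and extract minimal proofs through height-preserving admissibility. For weakening, they build calculi with infinite multiplicities and run a Karp–Miller style search [10] that tracks dependencies between components. A further proof transformation turns the accelerated proofs back into ordinary ones.

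In this work we prove both main theorems of [1] by one argument, with no auxiliary calculi and no proof transformations. It has three steps.

1. Among the sequents with multiplicities at most $M$, extend an unprovable input to a maximal unprovable set $U$. This set is closed under backward rule applications that stay within the bound $M$.
2. Suppose that capping multiplicities at $N$ does not affect membership in $U$ for sequents with multiplicities up to $KN$, where $K$ is a constant of the calculus. Then $U$ rules out proofs with *arbitrary* multiplicities, because every rule instance agrees, after capping, with one whose multiplicities are at most $KN$.
3. If this fails for the caps $n,Kn,K^2n,\dots$, then the offending sequents form a controlled bad sequence. So a suitable cap exists once $M$ reaches an Ackermannian bound.

Contraction and weakening enter only in the last step. The former makes $U$ upward closed, the latter makes its complement upward closed, and either will do.

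The theorem, and the aim of keeping bad sequences at the level of sequents, come from [1]. We rely on the same background results as that paper (Theorems 2.2–2.4) and on none of its lemmas. The individual devices also have precedents. Step 1 is a finite Lindenbaum construction, familiar from semantic proofs of cut admissibility for hypersequents (e.g., Lahav [12]). It reads hypersequent rules as multiple-conclusion rules, as do Bezhanishvili and Ghilardi [3]. Combining Dickson's lemma with a cap on multiplicities goes back to the finite model constructions of Meyer and Ono [13], who also treat contraction and weakening side by side. Step 3 is a pigeonhole argument over scales, in the manner of Tao's finite convergence principle [17].

## 2 Preliminaries

### 2.1 Hypersequent calculi for substructural logics

*Formulas* are built from propositional variables and the constants $0,1$ using $\land,\lor,\cdot,\to$. A *sequent* $\Gamma\Rightarrow\Pi$ has a finite multiset $\Gamma$ of formulas as its *antecedent* and at most one formula as its *succedent* $\Pi$. We write $\Gamma(\varphi)$ for the multiplicity of $\varphi$ in $\Gamma$. The *support* of $\Gamma$ is $\{\varphi:\Gamma(\varphi)>0\}$. The *norm* $\|s\|$ of a sequent $s$ is the largest multiplicity in its antecedent, or $0$ if the antecedent is empty. A *hypersequent* $s_1\mid\dots\mid s_r$ is a finite multiset of sequents, called its *components*.

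The cut-free calculus $\mathbf{HFL_e}$ has the external rules

$$
\frac{H}{H\mid s}\,(\mathrm{EW})\qquad\qquad\frac{H\mid s\mid s}{H\mid s}\,(\mathrm{EC})
$$

where $H$ ranges over hypersequents and $s$ over sequents. Its other rule schemas are listed next. In each, a common context "$H\mid{}$" is understood in all premises and in the conclusion.

$$
\frac{}{p\Rightarrow p}\qquad\frac{}{0\Rightarrow{}}\qquad\frac{}{{}\Rightarrow1}\qquad
\frac{\Gamma\Rightarrow\Pi}{\Gamma,1\Rightarrow\Pi}\qquad\frac{\Gamma\Rightarrow{}}{\Gamma\Rightarrow0}
$$

$$
\frac{\Gamma,\varphi,\psi\Rightarrow\Pi}{\Gamma,\varphi\cdot\psi\Rightarrow\Pi}\qquad
\frac{\Gamma\Rightarrow\varphi\quad\Delta\Rightarrow\psi}{\Gamma,\Delta\Rightarrow\varphi\cdot\psi}\qquad
\frac{\Gamma\Rightarrow\varphi\quad\Delta,\psi\Rightarrow\Pi}{\Gamma,\Delta,\varphi\to\psi\Rightarrow\Pi}\qquad
\frac{\Gamma,\varphi\Rightarrow\psi}{\Gamma\Rightarrow\varphi\to\psi}
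$$

$$
\frac{\Gamma,\varphi_i\Rightarrow\Pi}{\Gamma,\varphi_1\land\varphi_2\Rightarrow\Pi}\qquad
\frac{\Gamma\Rightarrow\varphi\quad\Gamma\Rightarrow\psi}{\Gamma\Rightarrow\varphi\land\psi}\qquad
\frac{\Gamma,\varphi\Rightarrow\Pi\quad\Gamma,\psi\Rightarrow\Pi}{\Gamma,\varphi\lor\psi\Rightarrow\Pi}\qquad
\frac{\Gamma\Rightarrow\varphi_i}{\Gamma\Rightarrow\varphi_1\lor\varphi_2}
$$

With the same convention, $\mathbf{HFL_{ec}}$ adds the rule (c) below, and $\mathbf{HFL_{ew}}$ adds (i) and (o).

$$
\frac{\Gamma,\varphi,\varphi\Rightarrow\Pi}{\Gamma,\varphi\Rightarrow\Pi}\,(\mathrm c)\qquad\quad
\frac{\Gamma\Rightarrow\Pi}{\Gamma,\varphi\Rightarrow\Pi}\,(\mathrm i)\qquad\quad
\frac{\Gamma\Rightarrow{}}{\Gamma\Rightarrow\varphi}\,(\mathrm o)
$$

Thus each schema other than (EW) and (EC) has the shape

$$
\frac{H\mid T_1\quad\cdots\quad H\mid T_m}{H\mid C_1\mid\dots\mid C_r}\qquad(m\ge0,\ r\ge1),\tag{1}
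$$

where the antecedents of the schematic sequents $T_i,C_j$ are finite lists of multiset-variables and schematic formulas. An *instance* assigns to each variable an arbitrary value of the right type, with no side conditions. A *proof* is a finite tree of instances whose leaves are instances without premises.

An *analytic structural rule* [4] is a schema of shape (1) in which every antecedent is a list of multiset-variables, every succedent is empty or a succedent-variable, and every variable of a premise occurs in the conclusion. The usual definition imposes further conditions, such as linearity of the conclusion, which we will not need. For a finite set $\mathcal R$ of such rules, $\mathbf{HFL_{ec}}(\mathcal R)$ and $\mathbf{HFL_{ew}}(\mathcal R)$ denote the calculi extended by $\mathcal R$.

**Example 2.1 (Communication).** A calculus for $\mathbf{MTL}$ is obtained by extending $\mathbf{HFL_{ew}}$ with

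$$
\frac{H\mid\Gamma_1,\Delta_1\Rightarrow\Pi_1\qquad H\mid\Gamma_2,\Delta_2\Rightarrow\Pi_2}{H\mid\Gamma_1,\Delta_2\Rightarrow\Pi_1\mid\Gamma_2,\Delta_1\Rightarrow\Pi_2}.
$$

The next result serves only to restate our bound in terms of axioms. The classes $\mathcal P_3$ and $\mathcal P_3'$ are those of the substructural hierarchy of [4].

**Theorem 2.2 ([4, 5]).** *For every extension of $\mathbf{FL_{ec}}$ by finitely many acyclic $\mathcal P_3'$-axioms, there is a finite set $\mathcal R$ of analytic structural rules such that $\varphi$ is a theorem of the extension iff $\mathbf{HFL_{ec}}(\mathcal R)$ proves ${}\Rightarrow\varphi$. The same holds, with $\mathbf{HFL_{ew}}(\mathcal R)$, for every extension of $\mathbf{FL_{ew}}$ by finitely many $\mathcal P_3$-axioms.*

### 2.2 Well-quasi-orders and Ackermannian bounds

Let $k\cdot\mathbb N^d$ be the set $\{1,\dots,k\}\times\mathbb N^d$, ordered by $(a,\mathbf x)\le(b,\mathbf y)$ iff $a=b$ and $\mathbf x\le\mathbf y$ coordinatewise. The norm of $(a,\mathbf x)$ is the largest coordinate of $\mathbf x$. A sequence $z_0,z_1,\dots$ is *bad* if there are no $i<j$ with $z_i\le z_j$. It is *$(g,n)$-controlled* if each $z_i$ has norm at most $g^i(n)$, where $g^i$ is the $i$-th iterate of $g$.

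Put $F_0(x)=x+1$, $F_{j+1}(x)=F_j^{x+1}(x)$ and $F_\omega(x)=F_{x+1}(x)$. We call a function *Ackermannian* if it is bounded above by $F_\omega\circ p$ for some primitive recursive $p$. The class $\mathbf F_\omega$ consists of the problems decidable in Ackermannian time. We use two standard facts.

**Theorem 2.3 ([15, Section 4]).** *If $f$ is Ackermannian and $p,q$ are primitive recursive, then $p\circ f\circ q$ is Ackermannian.*

**Theorem 2.4 (Length theorem [8, 16]; see also [15, Section 3.2]).** *For every strictly increasing primitive recursive $g$ there is an Ackermannian function $L$ such that, whenever $k,d,n\le x$, every $(g,n)$-controlled bad sequence over $k\cdot\mathbb N^d$ has length at most $L(x)$.*

Enlarging $L$ if necessary, we assume $L(x)\ge x$.

## 3 Finite refutations for analytic hypersequent extensions of $\mathbf{FL_{ec}}$ and $\mathbf{FL_{ew}}$

From now on, $\mathbf H$ is a fixed calculus $\mathbf{HFL_{ec}}(\mathcal R)$ or $\mathbf{HFL_{ew}}(\mathcal R)$. Fix an integer $K\ge2$ that bounds the length of every antecedent list in its schemas, counting repetitions. For $\mathbf{MTL}$ one can take $K=3$.

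An *inference* $t_1,\dots,t_m\,/\,s_1,\dots,s_r$ is an instance of a schema of $\mathbf H$ of shape (1), with the context $H$ left out. The $t_i$ are its *active* components and the $s_j$ its *principal* components. It is an inference *over* a set $Q$ if all these sequents belong to $Q$. By inspection of the schemas, every formula in an active component is a subformula of a formula in some principal component. This is the *subformula property*.

We also fix an input hypersequent $h$ of written length $n\ge1$, and let $S$ be the set of its subformulas. An *$S$-sequent* is one that uses only formulas of $S$. For $M\in\mathbb N$, define the finite set

$$
Q_M=\{s: s\text{ is an }S\text{-sequent and }\|s\|\le M\}.
$$

We say that a set of sequents *contains* a hypersequent if it contains each of its components. Note that $|S|\le n$ and that $Q_n$ contains $h$. An *$M$-proof* is a proof in $\mathbf H$ all of whose hypersequents are contained in $Q_M$.

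### 3.1 Saturated sets

**Definition 3.1 (Saturation).** A set $U\subseteq Q_M$ is *$M$-saturated* if, for every inference $t_1,\dots,t_m\,/\,s_1,\dots,s_r$ over $Q_M$,

$$
s_1,\dots,s_r\in U\quad\Longrightarrow\quad t_i\in U\text{ for some }i.
$$

For $m=0$, this says that the principal components are not all in $U$.

**Lemma 3.2 (Existence of saturated sets).** *Let $M\ge n$. If $h$ has no $M$-proof, then some $M$-saturated set contains $h$.*

*Proof.* Regard the subsets of $Q_M$ as hypersequents. The set of components of $h$ has no $M$-proof, since (EW) would turn one into an $M$-proof of $h$. Extend it to a set $U$ that is maximal among the subsets of $Q_M$ with no $M$-proof.

Suppose that an inference over $Q_M$ has $s_1,\dots,s_r\in U$ and $t_1,\dots,t_m\notin U$. By maximality, each $U\mid t_i$ has an $M$-proof. Applying the inference with context $U$ gives an $M$-proof of $U\mid s_1\mid\dots\mid s_r$. Then (EC) gives an $M$-proof of $U$, a contradiction. ∎

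### 3.2 Capping multiplicities

Saturation speaks only about inferences over $Q_M$. To deal with larger inferences, we reduce them to small ones.

**Definition 3.3 (Capping).** For $N\ge1$, let $[\Gamma]_N$ be the multiset in which each $\varphi$ has multiplicity $\min(\Gamma(\varphi),N)$. For $s=(\Gamma\Rightarrow\Pi)$, put $[s]_N=([\Gamma]_N\Rightarrow\Pi)$.

Capping the sequents of an inference need not produce an inference. For example, the right rule for $\varphi\cdot\psi$ may combine two premises with $N$ copies of $p$ each into a conclusion with $2N$ copies. We therefore cap the values of the variables.

**Lemma 3.4 (Small inferences).** *Let $N\ge1$. For every inference $t_1,\dots,t_m\,/\,s_1,\dots,s_r$ consisting of $S$-sequents, there is an inference $t_1',\dots,t_m'\,/\,s_1',\dots,s_r'$ over $Q_{KN}$ with $[t_i']_N=[t_i]_N$ and $[s_j']_N=[s_j]_N$ for all $i,j$.*

*Proof.* Instantiate the same schema again, replacing the value $\Gamma$ of each multiset-variable by $[\Gamma]_N$ and keeping all other values. The succedents are unchanged and no new formula appears.

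Consider one component and one formula $\varphi$. The old multiplicity of $\varphi$ in the antecedent is a sum $a_1+\dots+a_e$ with $e\le K$, having one summand for each entry of the schematic list. An entry that is a schematic formula contributes at most $1\le N$. Hence the new multiplicity is

$$
\min(a_1,N)+\dots+\min(a_e,N)\le KN.
$$

If no summand of the old sum exceeds $N$, the two sums are equal. Otherwise both are at least $N$. In either case they agree after capping at $N$. ∎

**Definition 3.5 (Stability).** An $M$-saturated set $U$ is *stable* if there is an integer $N$ with $n\le N\le M/K$ such that

$$
s\in U\iff[s]_N\in U\qquad\text{for all }s\in Q_{KN}.\tag{2}
$$

**Lemma 3.6 (Soundness).** *If a stable $M$-saturated set contains $h$, then $h$ is unprovable in $\mathbf H$.*

*Proof.* Let $U$ be such a set, let $N$ be as in Definition 3.5, and put

$$
V=\{s: s\text{ is an }S\text{-sequent and }[s]_N\in U\}.
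$$

Since $N\ge n$, capping fixes the components of $h$, so $V$ contains $h$. We claim that whenever $V$ contains the conclusion of a rule instance, the instance has a premise that $V$ contains. A proof of $h$ would then have an infinite branch, which is impossible.

The claim is clear for (EW) and (EC). Any other instance consists of a context $H$ and an inference $t_1,\dots,t_m\,/\,s_1,\dots,s_r$. Suppose that $V$ contains $H\mid s_1\mid\dots\mid s_r$. The $t_i$ are $S$-sequents by the subformula property, so Lemma 3.4 supplies an inference $t_1',\dots,t_m'\,/\,s_1',\dots,s_r'$ over $Q_{KN}\subseteq Q_M$.

For every $j$ we have $[s_j']_N=[s_j]_N\in U$, and so $s_j'\in U$ by (2). By saturation, $t_i'\in U$ for some $i$. By (2) again, $[t_i]_N=[t_i']_N\in U$. Thus $V$ contains the premise $H\mid t_i$. ∎

## 4 Ackermannian upper bounds for extensions of $\mathbf{FL_{ec}}$ and $\mathbf{FL_{ew}}$

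### 4.1 Large saturated sets are stable

**Definition 4.1.** For $S$-sequents $s=(\Gamma\Rightarrow\Pi)$ and $t=(\Delta\Rightarrow\Pi')$, write $s\preceq t$ if $\Pi=\Pi'$, the multisets $\Gamma$ and $\Delta$ have the same support, and $\Gamma(\varphi)\le\Delta(\varphi)$ for every $\varphi$.

Capping at $N\ge1$ preserves supports and succedents. Therefore

$$
[t]_N\preceq t,\qquad\text{and}\qquad s\preceq t\text{ and }\|s\|\le N\ \text{ imply }\ s\preceq[t]_N.\tag{3}
$$

The next lemma is the only place where we need contraction or weakening.

**Lemma 4.2 (Monotonicity).** *If $U$ is $M$-saturated, then $U$ or $Q_M\setminus U$ is upward closed in $(Q_M,\preceq)$.*

*Proof.* If $s\preceq t$ in $Q_M$, we can pass from $s$ to $t$ inside $Q_M$ by duplicating one antecedent formula at a time. So it suffices to consider $s=(\Gamma,\varphi\Rightarrow\Pi)$ and $t=(\Gamma,\varphi,\varphi\Rightarrow\Pi)$. If $\mathbf H$ has (c), then $t\,/\,s$ is an inference, so $s\in U$ implies $t\in U$. If $\mathbf H$ has (i), then $s\,/\,t$ is an inference, so $s\notin U$ implies $t\notin U$. ∎

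Let $d=|S|$ and $k=(d+1)2^d$. Tag the multiplicity vector of each $S$-sequent with its succedent and the support of its antecedent. This embeds the order $\preceq$ into $k\cdot\mathbb N^d$ and preserves norms. Let $L$ be given by Theorem 2.4 for $g(x)=Kx$, and put

$$
\ell=L\big(K(n+1)2^n\big),\qquad B(n)=K^{\ell+1}n.
$$

Every $(g,Kn)$-controlled bad sequence of $S$-sequents then has length at most $\ell$. Since $n\le\ell$, we have $B(n)\le K^{\ell+1}\ell$, so $B$ is Ackermannian by Theorem 2.3.

**Lemma 4.3 (Stabilisation).** *For $M=B(n)$, every $M$-saturated set is stable.*

*Proof.* Suppose that $U$ is $M$-saturated but not stable. By Lemma 4.2, choose $X\in\{U,\ Q_M\setminus U\}$ that is upward closed. Put $N_i=K^in$.

For each $0\le i\le\ell$ we have $n\le N_i\le M/K$, so (2) fails for $N_i$. Thus there is $s_i\in Q_{N_{i+1}}$ such that exactly one of $s_i$ and $[s_i]_{N_i}$ lies in $U$, and hence exactly one lies in $X$. As $[s_i]_{N_i}\preceq s_i$ and $X$ is upward closed, we get

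$$
s_i\in X\qquad\text{and}\qquad[s_i]_{N_i}\notin X.\tag{4}
$$

Suppose that $s_i\preceq s_j$ for some $i<j$. Since $\|s_i\|\le N_{i+1}\le N_j$, (3) gives $s_i\preceq[s_j]_{N_j}$. But $s_i\in X$, so $[s_j]_{N_j}\in X$, contrary to (4).

Hence $s_0,\dots,s_\ell$ is bad. It is $(g,Kn)$-controlled because $\|s_i\|\le K^i\cdot Kn$. Its length is $\ell+1$, a contradiction. ∎

### 4.2 Decision procedure

**Theorem 4.4.** *Provability of hypersequents in $\mathbf H$ is in $\mathbf F_\omega$. Moreover, every provable hypersequent of length $n$ has a $B(n)$-proof.*

*Proof.* On input $h$, do the following for $M=n,n+1,\dots$ in turn.

1. List the $M$-saturated sets that contain $h$.
2. If there is none, stop and answer *provable*.
3. If one of them is stable, stop and answer *unprovable*.

(*Correctness*) If the procedure stops in step 2, then $h$ has an $M$-proof by Lemma 3.2. If it stops in step 3, then $h$ is unprovable by Lemma 3.6.

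(*Termination*) By Lemma 4.3, it stops at some $M\le B(n)$. For provable $h$ it must stop in step 2, which gives the second assertion.

(*Complexity*) Let $q=|Q_M|=(d+1)(M+1)^d$. In an inference over $Q_M$, each variable takes one of at most $q$ values: a multiset over $S$ with multiplicities at most $M$, a formula of $S$, or a succedent over $S$. As $\mathbf H$ is fixed, these inferences can be listed by trying polynomially many assignments in $q$. There are $2^q$ subsets of $Q_M$, and each is tested directly against Definitions 3.1 and 3.5. Since $d\le n\le M$, round $M$ takes time elementary in $M$. The total time is therefore bounded by an elementary function of $B(n)$, and is Ackermannian by Theorem 2.3. ∎

Combining Theorems 2.2 and 4.4, we recover both main theorems of [1].

**Theorem 4.5 (Main theorem).** *Provability is in $\mathbf F_\omega$ for every extension of $\mathbf{HFL_{ec}}$ or $\mathbf{HFL_{ew}}$ by finitely many analytic structural rules. Hence it is in $\mathbf F_\omega$ for every extension of $\mathbf{FL_{ec}}$ by finitely many acyclic $\mathcal P_3'$-axioms, and for every extension of $\mathbf{FL_{ew}}$ by finitely many $\mathcal P_3$-axioms.*

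**Corollary 4.6.** *Provability in $\mathbf{MTL}$ is in $\mathbf F_\omega$.*
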